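# Supersymmetric AdS₅ solutions of massive IIA supergravity with flavor flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct AdS₅ duals of six-dimensional (1,0) linear quivers compactified on a Riemann surface with flavor flux. The supersymmetry conditions reduce to one Monge–Ampère equation in the plane, in which magnetized D8-branes are straight lines. Regularity and flux quantization determine its domain, and amount to extremizing an explicit trial central charge. We prove existence and positivity of the metric for every quiver, every genus $g\ge2$ and all fluxes up to a bound proportional to $N(g-1)$. We also classify such solutions on the torus, and give a family that exists for arbitrary flux and any $g\geq 1$. The only sources are localized, fully backreacted D8-branes.

## 1 Introduction

The AdS₇ solutions of massive IIA [2] are dual to six-dimensional (1,0) linear quivers [3,4]. Apruzzi, Fazzi, Passias and Tomasiello [1] reduced the search for supersymmetric AdS₅ solutions to six PDEs. With a "compactification Ansatz", they attached to each AdS₇ solution one AdS₅ solution for every Riemann surface $\Sigma$ of genus $g\ge2$.

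Field theory predicts many more. One can turn on flux on $\Sigma$ for the flavor symmetry, and then even the torus is allowed [5,6]. Some massless duals are known [7,8]; see [9] for the difficulty of extending them. With Romans mass the flavor symmetry lives on D8-branes, which the flux bends, and there is no consistent truncation with vector multiplets [10].

The closest earlier work is by Bah, Passias and Tomasiello [11]. They rewrote the classification as three PDEs for two functions, and found separable solutions with an O8-plane and smeared D4-branes. Equivariant localization [12] computes observables without solving the PDEs, but assumes that a solution exists. To our knowledge, the backreaction of flavor flux on the D8-branes has remained open.

Here we construct such solutions. Label the six-dimensional theory by the NSNS flux $N$ and by integers $0<\mu_i<N$, one for each D8-brane. Label the flavor flux by integers $n_i$. We require
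$$\sum_i\mu_i\in N\mathbb Z,\qquad \sum_i\mu_in_i\in N\mathbb Z. \tag{1.1}$$
With $\kappa_l=\pi l/N$, define the piecewise polynomial functions
$$I(\epsilon)=\sum_{i,j}K_{ij}(\epsilon_i-\epsilon_j),\qquad K_{ij}(\epsilon)=\frac2N\sum_{l\ge1}\frac{\sin\kappa_l\mu_i\,\sin\kappa_l\mu_j\,\cos\kappa_l\epsilon}{\kappa_l^6},$$
$$a(\epsilon)=\frac{27}{32}\Big[4(g-1)I+\sum_i\big(n_i-(g-1)\epsilon_i\big)\partial_iI\Big]. \tag{1.2}$$
A critical point of $a$ is called *admissible* if it obeys the elementary conditions (4.7).

**Main result.** *Take an admissible critical point with $g\geq1$. If $g\ge2$, assume that it is connected to $n=\epsilon=0$ through admissible critical points with real $n_i$. Then there is a supersymmetric AdS₅ solution with quantized fluxes, whose internal space is an $S^3$ bundle over $\Sigma$. Its only sources are D8-branes with charges $(\mu_i,n_i)$. The metric and dilaton are continuous, and are smooth away from the branes. The central charge is the critical value of (1.2).*

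For $g\ge2$ the hypothesis holds for every quiver when $|n_i|\le cN(g-1)$, where $c>0$ depends only on the list of ratios $\mu_i/N$. The D8-brane solutions of [1] are the case $n_i=0$. The metric is determined by one function, which we prove exists but do not find in closed form.

Section 2 recalls the supersymmetry conditions, and section 3 reduces them to a single PDE. Section 4 treats compact solutions, examples and field theory. Appendix A solves the boundary value problem, and appendix B proves positivity of the metric.

## 2 The conditions for supersymmetry

We start from section 3 of [1]. There $ds^2_{10}=e^{2A}ds^2_{{\rm AdS}_5}+ds^2_{M_5}$, and $M_5$ is fibered over a surface $\mathcal C$ with fiber coordinates $x,y,\psi$. The fields are expressed through $A$, $\phi$ and a function $a_2$, with $a_1=-2ye^{\phi-3A}$ and $b^2=1-a_1^2-a_2^2$.

We assume only that $A,\phi,a_2$ are constant along $\mathcal C$. The functions $f_1,f_2$ of [1] are then also constant along $\mathcal C$, so that
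$$ds^2_{\mathcal C}=e^{2A}G(x,y)\,ds^2_\Sigma .$$
The equation for the curvature of the $\psi$ circle forces $\Sigma$ to have constant Gaussian curvature. We call it $6k$, so $dD\psi=6k\,{\rm vol}_\Sigma$. The Ansatz of [1] is $G=1$.

Define
$$\omega=e^{-4A},\quad m=e^{A-\phi}a_2,\quad \ell=\tfrac14Ge^{6A-2\phi},\quad U=\tfrac1{12}Ge^{10A-2\phi}b^2 .$$
The formulas of [1] for $b^2$, for $f_{1,2}$, for the curvature and for $F_0$ become, respectively,
$$\ell=3U\omega+G\Big(y^2+\frac{m^2}{4\omega}\Big), \tag{2.1}$$
$$dU=\frac G\omega\Big(\frac m2dx-y\,dy\Big), \tag{2.2}$$
$$k=G-y\partial_yG+\partial_x^2U, \tag{2.3}$$
$$F_0=\frac{12U\omega}{G}\partial_y\omega+2y\partial_xm+m\partial_ym. \tag{2.4}$$
The metric and the remaining fluxes read
$$\begin{aligned}
e^{-2A}ds^2_{M_5}&=G\,ds^2_\Sigma+\frac{U\omega}{3\ell}D\psi^2+\frac G{4\ell}(\omega\,dx^2+dy^2)+\frac{\omega\,dU^2}{12\ell U},\\
H&=d(\vartheta\wedge D\psi)+\big(\partial_yG\,dx-\partial_x(G/\omega)\,dy\big)\wedge{\rm vol}_\Sigma,\\
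F_2&=-\big(\Xi+4\ell\,\partial_x\log\omega\big){\rm vol}_\Sigma+\big(\tfrac13dm+F_0\vartheta\big)\wedge D\psi,\\
F_4&=\Big[\tfrac G3\Big(\omega\,\partial_y\tfrac m\omega\,dx-\big(4+\partial_x\tfrac m\omega\big)dy\Big)-\Xi\vartheta\Big]\wedge D\psi\wedge{\rm vol}_\Sigma,
\end{aligned}\tag{2.5}$$
where
$$\vartheta=-\frac G{12\ell}\Big(2y\,dx+\frac m\omega dy\Big),\qquad \Xi=G\Big(4m+m\,\partial_x\frac m\omega-2y\omega\,\partial_y\frac m\omega\Big).$$
These conditions are equivalent to supersymmetry and $dH=0$. The RR Bianchi identities remain to be imposed.

## 3 Reduction to a single equation

### 3.1 Geometry

The $y$ derivative of (2.3), together with (2.2), gives $\partial_y^2G+\partial_x^2(G/\omega)=0$. We can therefore define $\beta$, and then $t$, by
$$d\beta=\partial_yG\,dx-\partial_x(G/\omega)\,dy,\qquad dt=\beta\,dx-\frac G\omega dy .$$
Since $G/\omega>0$, we may use $X=(x,t)$ as coordinates. Subscripts and $\nabla$ will refer to $(x,t)$, while $\partial_x,\partial_y$ keep referring to $(x,y)$.

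Introduce the vector field $Z=(U_t,-U_x)$, and denote the derivative along it by a dot. Equations (2.2) and (2.3) give
$$\dot x=U_t=y,\qquad \ddot x=\frac m2,\qquad \dot t=\beta y-\frac{Gm}{2\omega},\qquad d\dot t=(G-k)dx+\beta\,dy. \tag{3.1}$$
It follows that the Hessian
$$Q\equiv\nabla^2\big(\tfrac12kx^2-U\big)$$
equals $G\,dx^2+\frac\omega G(dt-\beta\,dx)^2$. Thus $Q$ is positive definite, and
$$\omega=\det Q,\quad G=\frac{\omega}{Q_{tt}},\quad \beta=-\frac{Q_{xt}}{Q_{tt}},\quad \ell=3U\omega+h,\quad h\equiv Q(Z,Z).$$
Conversely, any $U>0$ with $Q>0$ solves (2.1)–(2.3) through these formulas.

With $\zeta=\sqrt U e^{i\psi}$, so that $|D\zeta|^2=dU^2/4U+UD\psi^2$, the NSNS fields are
$$\begin{aligned}
ds^2_{10}&=\frac1{\sqrt\omega}\Big[ds^2_{{\rm AdS}_5}+\frac\omega{Q_{tt}}ds^2_\Sigma+\frac\omega{4\ell}\Big(Q(dX,dX)+\frac43|D\zeta|^2\Big)\Big],\\
e^{-2\phi}&=4\ell\, Q_{tt}\sqrt\omega,\qquad B=\beta\,{\rm vol}_\Sigma-\frac{Q(Z,dX)}{6\ell}\wedge D\psi .
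\end{aligned}\tag{3.2}$$

### 3.2 Fluxes and Bianchi identities

Define $R=\ell+\frac12ky^2$, that is,
$$\boxed{\ \mathcal E[U]\equiv3U\det Q+Q(Z,Z)+\tfrac12kU_t^2=R.\ } \tag{3.3}$$
For any function $U$, direct differentiation gives
$$\nabla h=\dot QZ-2\omega\nabla U+2k\ddot x\nabla x,\qquad (\dddot t,-\dddot x)=\dot QZ+(\omega-kQ_{tt})\nabla U,$$
and $y\nabla y+Q_{tt}\nabla U=\ddot x\nabla x$. Hence
$$R_t=3U\omega_t-\dddot x,\qquad R_x=3U\omega_x+\dddot t+3k\ddot x. \tag{3.4}$$
The first identity turns (2.4) into $F_0=-4R_t$.

For $F_2$, multiply (2.1) by $4/\omega$ and apply $\partial_x$. Using (2.2), its integrability condition and (2.3), one finds $\omega\,\partial_x(4\ell/\omega)=\Xi+2km$. The ${\rm vol}_\Sigma$ component of $F_2$ is therefore
$$2km-4\partial_x\ell=2km-4R_x+F_0\beta .$$

For the four-form, (2.5) and the integrability of (2.2) give
$$F_4-B\wedge F_2+\tfrac12F_0B^2=-\tfrac13\Big[2\dot G\,dx+\Big(4G+\frac G\omega\partial_xm\Big)dy+\beta\,dm\Big]\wedge D\psi\wedge{\rm vol}_\Sigma .$$
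By (3.1), $2\ddot t=2(G-k)y+\beta m$ and $\frac G\omega\partial_xm=2\dot\beta-2(G-k)$. So the square bracket is $d(2\ddot t+4ky)$. Altogether,
$$e^{-B}\wedge F=-4R_t-4R_x{\rm vol}_\Sigma+\tfrac23\,d\big[\ddot x\,D\psi-(\ddot t+2k\dot x)D\psi\wedge{\rm vol}_\Sigma\big]. \tag{3.5}$$
The source-free Bianchi identities hold exactly when $R$ is an affine function of $(x,t)$.

### 3.3 D8-branes

The function $R$ is continuous across a D8-brane and affine on each side. The brane therefore lies on a straight line
$$\lambda_i\equiv t-v_ix-t_i=0 .$$
Write $(\lambda)_+=\max(\lambda,0)$. By (3.5), a term $-\frac1{8\pi}(\lambda_i)_+$ in $R$ produces
$$(d-H\wedge)F=\frac1{2\pi}\delta(\lambda_i)\,d\lambda_i\wedge e^{\mathcal F},\qquad \mathcal F=B-v_i{\rm vol}_\Sigma .$$
This is the source of one D8-brane with worldvolume flux $\mathcal F$.

The brane is supersymmetric if it is calibrated [13] by the form ${\rm Im}\,\psi^1_+$ of [1]. The expression for $\psi^1_+$ given there yields
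$$\big(e^{-\mathcal F}\wedge\psi^1_+\big)_4=\frac{e^{\phi-A}}{12}\Big(\beta-v_i+i\frac{\sqrt\omega}{Q_{tt}}\Big)\big(\sqrt\omega\,dx+i\,dy\big)\wedge D\psi\wedge{\rm vol}_\Sigma .$$
Over any curve in the plane, its modulus is $\frac14\sqrt{\det(g+\mathcal F)}$. On $\lambda_i=0$ we have $dy=Q_{tt}(\beta-v_i)dx$. The form is then purely imaginary, with the same sign as for the unmagnetized branes of [1]. The brane is thus calibrated, and the equations of motion follow [14].

### 3.4 Summary so far

For any curvature of $\Sigma$, solutions correspond to functions $U>0$ with $Q>0$ that solve (3.3). The source $R$ is concave and piecewise affine, and its creases are the D8-branes. The fields are (3.2) and (3.5).

## 4 Compact solutions

### 4.1 Regularity analysis

Let $U$ be positive in a bounded domain $\Omega$, and let it vanish simply on a closed boundary curve $\Gamma$. The fiber $M_3=\{|\zeta|^2=U\}\subset\mathbb R^2\times\mathbb C$ is a three-sphere. The metric (3.2) is regular if $Q>0$ on $\overline\Omega$. We let each D8-brane run along a chord of $\Omega$, so that it wraps an $S^2$ bundle over $\Sigma$.

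Parametrize $\Gamma$ by the flow parameter $z$ of $Z$. On $\Gamma$ we have $\ell=h$, so $\vartheta$ pulls back to $-dz/6$. The fluxes $F_2$ and $F_4$ are regular when the one-forms multiplying $D\psi$ pull back to zero. Together with (3.3), this gives on $\Gamma$
$$\dddot x=-R_t,\qquad \dddot t+3k\ddot x=R_x,\qquad R=\dot x\ddot t-\dot t\ddot x+\tfrac32k\dot x^2. \tag{4.1}$$
The derivative of the third equation follows from the first two. We take $\ddot x$ and $\ddot t$ continuous, so that (3.5) has no further sources on $\Gamma$.

These ODEs can be solved without knowing $U$. Put $z=6\pi s$, call the period of $s$ $2N$, and let $\lambda_i$ be positive on the arc $|s-\epsilon_i|<\mu_i$. Periodicity requires $\oint\nabla R\,dz=0$, so
$$R=R_0+\frac1{8\pi}\sum_i\Big(\frac{\mu_i}N\lambda_i-(\lambda_i)_+\Big). \tag{4.2}$$
Define the cubic splines
$$f_i(s)=-\frac2N\sum_{l\geq1}\frac{\sin\kappa_l\mu_i\,\sin\kappa_l(s-\epsilon_i)}{\kappa_l^4}.$$
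Then $f_i'''$ is the indicator function of the $i$-th arc minus $\mu_i/N$. Let $V_\Sigma$ be the area of $\Sigma$, so that $6kV_\Sigma=-4\pi(g-1)$, and set
$$\nu_i=-\frac{V_\Sigma v_i}{4\pi^2},\qquad\alpha=\sum_if_i,\qquad\eta=\sum_i\nu_if_i .$$
Up to translations, the solution of (4.1) is
$$x=27\pi^2\alpha,\qquad t'=-\frac{108\pi^4}{V_\Sigma}\big(\eta'-3(g-1)\alpha\big). \tag{4.3}$$
The last equation in (4.1) fixes $R_0$.

It remains to require that $t-v_ix$ take the same value $t_i$ at both ends of the $i$-th arc:
$$\oint f_i'''\big(\eta'-3(g-1)\alpha-\nu_i\alpha'\big)ds=0. \tag{4.4}$$

### 4.2 Flux quantization

By Stokes' theorem, $|\int_{M_3}H|=\frac\pi3\oint dz=4\pi^2N$. So $N$ is the NSNS flux integer.

A gauge that is regular along an arc of $\Gamma$ is $B_{\rm reg}=B+\frac16d(zD\psi)$. The periods of $(\mathcal F-B_{\rm reg})/4\pi^2$ must be integers. On the $S^2$ of the $i$-th brane the period is $\pm\mu_i$. On the copies of $\Sigma$ at its two poles it is $n_i\pm(g-1)\mu_i$, where
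$$n_i=\nu_i+(g-1)\epsilon_i . \tag{4.5}$$
Thus $\mu_i$ and $n_i$ are integers.

By (4.2), $2\pi F_0$ equals $-\sum\mu_i/N$ modulo integers. Over a point of $\Gamma$, the Page flux of $F_2$ through $\Sigma$ is
$$\frac{V_\Sigma}{2\pi}\big(-4R_x+4k\ddot x-kF_0z\big)=-\frac1N\sum_i\mu_in_i\mod\mathbb Z .$$
These two conditions are (1.1). Spheres in $M_3$, and their fibrations over $\Sigma$, are homologically trivial. The Page fluxes through them are sums of the integer D6 and D4 charges induced on the enclosed branes.

### 4.3 The central charge

Parseval's identity gives $I=\frac12\oint\alpha'^2ds$, and so $\partial_iI=\oint\alpha f_i'''ds$. Differentiating (1.2) at fixed $n_i$ and using (4.5),
$$\tfrac{32}{27}\partial_ia=3(g-1)\partial_iI+\sum_j\nu_j\partial_i\partial_jI=-\oint f_i'''\big(\eta'-3(g-1)\alpha-\nu_i\alpha'\big)ds. \tag{4.6}$$
Hence (4.4) says exactly that $\epsilon$ is a critical point of $a$.

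The holographic central charge is $\frac1{64\pi^5}\int e^{3A-2\phi}{\rm vol}_5$. By (3.2) the integrand is $\frac13\omega\,dx\,dt\,d\psi\,{\rm vol}_\Sigma$. Since $\omega$ is the Jacobian of the map $X\mapsto(\dot t+kx,-\dot x)$, the central charge equals
$$-\frac{V_\Sigma}{96\pi^4}\oint(\dot t+kx)\ddot x\,dz=\frac{27}{32}\oint\big(\eta'-2(g-1)\alpha\big)\alpha''ds=a(\epsilon).$$

### 4.4 Existence

Let $g\ge1$, so that $k\le0$. We call a critical point **admissible** if
$$\begin{aligned}
&\text{(i) }\ \tfrac32(g-1)(\alpha'^2-2\alpha\alpha'')+\alpha''\eta'-\alpha'\eta''>0\ \text{ for all }s,\\
&\text{(ii) }\ \alpha'\text{ has exactly two zeros per period},\\
&\text{(iii) }\ \alpha(\epsilon_i+\mu_i)<\alpha(\epsilon_i-\mu_i)\ \text{ for all }i.
\end{aligned}\tag{4.7}$$
Condition (i) says that the last expression in (4.1) is positive, and it implies $\dot x\ddot t-\dot t\ddot x>0$. With (ii), the tangent turns exactly once, so $\Gamma$ bounds a uniformly convex domain. Condition (iii) says that $\lambda_i$ is positive on the $i$-th arc rather than on its complement. Finally, $R>0$ on $\overline\Omega$ by concavity.

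Appendix A shows that (3.3) then has a unique elliptic solution $U\in C^2(\overline\Omega)$ with $U=0$ and $Z=dX/dz$ on $\Gamma$. It is smooth up to $\Gamma$ away from the chords. Appendix B shows that $Q>0$ on $\overline\Omega$ under the hypotheses of the main result, which is thereby established.

For $g=1$ there is a converse. If $Q>0$, then $U$ is concave and $R=h>0$ on $\Gamma$, so (4.7) holds. The torus solutions of the type described in section 4.1 are therefore exactly those given by admissible critical points.

Multiplying $N,\mu_i,n_i$ by $L$ multiplies the metric by $L$ and $e^{2\phi}$ by $1/L$. Supergravity is thus reliable at large $L$.

### 4.5 Examples

**Any quiver, $g\ge2$.** At $n=\epsilon=0$ the function $\alpha$ is odd, with $\alpha''>0$ and $\alpha<0$ on $(0,N)$. So (4.7) holds, and it is an open condition.

At this point the linearization of (4.6) in $\epsilon$ is $2(g-1)\partial_i\partial_jI$. For $i\ne j$ we have $\partial_i\partial_jI=\oint f_i''f_j''ds>0$, and the rows sum to zero. The Hessian is therefore negative definite, apart from the irrelevant common shift of the $\epsilon_i$.

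The implicit function theorem gives a branch of admissible local maxima of $a$. By homogeneity the equations depend only on $\epsilon_i/N$, $\mu_i/N$ and $n_i/(N(g-1))$. This proves existence for $|n_i|\le cN(g-1)$.

**Arbitrary flux, any $g\ge1$.** Take $2n_8$ branes with $\mu_i=N/2$. Give half of them flux $-n$ and $\epsilon_i=N\delta/2$, and give the other half the opposite values, with $n>0$. Summing the Fourier series for $0\le\delta\le1$ gives $K=\frac{N^5}{480}(1-5\delta^2+5\delta^4-2\delta^5)$, and
$$a=\frac{9\,n_8^2N^4}{1280}\Big[(g-1)N(4-5\delta^2+\delta^5)+10n(\delta-2\delta^3+\delta^4)\Big].$$
By permutation symmetry it suffices to extremize in $\delta$:
$$2n(1-6\delta^2+4\delta^3)=(g-1)N\delta(2-\delta^3).$$
There is exactly one root in $(0,\frac12]$. For $g\ge2$ it depends continuously on $n$ and tends to zero with $n$. For $g=1$ it is $\delta=\frac12$, and $a=\frac{45}{2048}n\,n_8^2N^4$.

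Write $\alpha=\alpha_1+\alpha_2$ for the contributions of the two groups. Condition (i) becomes
$$\tfrac32(g-1)(\alpha'^2-2\alpha\alpha'')+\big(2n+(g-1)N\delta\big)(\alpha_2'\alpha_1''-\alpha_1'\alpha_2'')>0. \tag{4.8}$$
Here $\alpha$ is odd, changes sign under $s\to s+N$, and has $\alpha''>0$ on $(0,N)$. This gives (ii), (iii) and $\alpha'^2-2\alpha\alpha''>0$.

Since $f_i'f_i'''-f_i''^2<0$, the vector $(f_i',f_i'')$ rotates clockwise, by $\pi$ over an interval of length $N$. The last bracket in (4.8) is therefore positive too. These solutions exist for every $n>0$ and every $g\ge1$.

**More torus solutions.** Let $g=1$, and divide the branes into two nonempty groups, each invariant under $\mu\to N-\mu$. Assign to them fluxes $\mp n$ compatible with (1.1), and $\epsilon_i=\pm N/4$.

Each of $\alpha_1,\alpha_2$ is odd about the center of its own arcs and even about the center of the other group's arcs. This gives (4.4) and (iii). The terms $\alpha_2'\alpha_1''$ and $-\alpha_1'\alpha_2''$ are nonnegative and have no common zero, which gives (i). Since $\alpha_1'$ has two zeros, the tangent turns once, which gives (ii). So all these solutions exist.

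### 4.6 Field theory interpretation

The $i$-th D8-brane is a flavor at node $\mu_i$ of the quiver [3,4]. Let $\pm\rho$ be the Chern roots of the R-symmetry bundle, and $\xi_i$ those of the flavors. Collect the Chern characters of the gauge and flavor bundles at each node into vectors $\mathsf V$ and $\mathsf W$. Let $C$ be the $A_{N-1}$ Cartan matrix with its diagonal entries replaced by $2\cosh\rho$.

Up to gravitational terms and terms subleading at large $N$, the one-loop anomaly [15] is the eight-form part of
$$-\tfrac12\mathsf V^\dagger C\mathsf V+\tfrac12(\mathsf V^\dagger\mathsf W+\mathsf W^\dagger\mathsf V)=\tfrac12\mathsf W^\dagger C^{-1}\mathsf W-\tfrac12Y^\dagger C^{-1}Y,\qquad Y=C\mathsf V-\mathsf W .$$
The zero-form part of $Y$ vanishes by gauge anomaly cancellation, and its two-form part vanishes for non-anomalous flavor symmetries. The Green–Schwarz term cancels the remaining $Y$ contribution. Thus
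$$I_8=\frac12\sum_{i,j}\left[\frac{\sinh(\mu_<\rho)\,\sinh((N-\mu_>)\rho)}{\sinh\rho\,\sinh N\rho}\cosh(\xi_i-\xi_j)\right]_8 ,$$
where $\mu_<$ and $\mu_>$ are the smaller and the larger of $\mu_i,\mu_j$.

At large $N$ we replace $\sinh\rho$ by $\rho$. Put $\xi_i=\epsilon_i\rho$, and suppose that the arcs are nested: $|\epsilon_i-\epsilon_j|\le|\mu_i-\mu_j|$. The Fourier series of the Dirichlet Green's function of $\rho^2-\partial_s^2$ on $[0,N]$ then gives $I_8=\frac12I(\epsilon)\rho^4$.

Now give $\rho$ and $\xi_i$ fluxes $g-1$ and $n_i$, integrate over $\Sigma$, and use $a=\frac9{32}{\rm tr}R^3$. The result is exactly (1.2). For nested arcs, supergravity therefore reproduces $a$-maximization [16]. This covers all sufficiently small fluxes that are equal within each D8 stack.

When two chords cross, $K_{ij}$ contains an extra term $-\frac1{240}(|\epsilon_i-\epsilon_j|-|\mu_i-\mu_j|)^5$, which is absent from $I_8$. It may account for operators that decouple in four dimensions, as in the massless examples of [9]. We have not shown this.

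## 5 Conclusions

In the coordinates $(x,t)$, the bending of D8-branes by flavor flux becomes a Dirichlet problem on an explicit convex domain. This extends each D8-brane solution of [1] to a family labeled by flavor fluxes, and gives torus solutions with no flux-free counterpart.

For a general quiver at large flux, the existence of an admissible branch is a finite-dimensional question that we have not settled. The reduction (3.3) also holds on the sphere, and near D6-branes and O-planes, but our existence proof does not cover those cases.

## A The Dirichlet problem

We assume admissible data. Standard elliptic estimates are taken from [17], and $\theta$ denotes a positive Hölder exponent.

Put $\tilde Q=Q+dU^2/3U$, so that $\mathcal E[U]=3U\det\tilde Q+\frac12kU_t^2$. A positive function is called *elliptic* if its $\tilde Q$ is positive definite. For elliptic $U$ the function $u=-U^{2/3}$ is convex, and (3.3) reads
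$$(u_{xx}-c_1)u_{tt}-u_{xt}^2=c_2,\qquad c_1=\frac{2|k|}{3U^{1/3}},\quad c_2=\frac{4R}{27U^{5/3}}+\frac{|k|u_t^2}{6U}. \tag{A.1}$$

### A.1 Comparison and interior estimates

Let $V$ be elliptic, and suppose that $U/V$ has an interior maximum $\lambda>1$. At that point $\tilde Q[U]\ge\tilde Q[\lambda V]\ge\lambda\tilde Q[V]$, because $k\le0$. Hence
$$\mathcal E[U]\ge\lambda^3\mathcal E[V]. \tag{A.2}$$
Two solutions with the same gradient on $\Gamma$ have ratio 1 there, so (A.2) gives uniqueness.

For interior estimates we use a partial Legendre transform, as in [18]. Let a smooth elliptic solution on a disc lie between two positive constants, with $R$ positive and Lipschitz. Convexity bounds $\nabla u$ on smaller discs. In two dimensions, the lower bound on $\det\nabla^2u$ gives a modulus of strict convexity [19]. So the coordinates $(x,\varsigma=u_t)$ cover a neighborhood of definite size of each point of a smaller disc.

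In these coordinates $u^*=t\varsigma-u$ satisfies the uniformly elliptic equation
$$u^*_{xx}+c_2u^*_{\varsigma\varsigma}+c_1=0 .$$
The planar gradient estimate [17, ch. 12] bounds $u^*$ in $C^{1,\theta}$. The coefficients are then Hölder, and Schauder theory bounds $u^*$ in $C^{2,\theta}$.

The positive function $\tau=u^*_{\varsigma\varsigma}=1/u_{tt}$ obeys $\tau_{xx}+(c_2\tau_\varsigma+c_3\tau)_\varsigma=0$, where $c_3=\partial_\varsigma c_2+\varsigma\,dc_1/du$ is bounded. Since $\varsigma$ is bounded, $\tau$ is bounded below somewhere on each vertical segment of fixed length in $t$. Harnack's inequality bounds it below on the whole segment.

Transforming back gives interior $C^{2,\theta}$ bounds and uniform ellipticity for $U$. Differentiating (A.1) once gives $W^{3,q}$ bounds for all $q<\infty$.

### A.2 An approximate solution

We need $\sigma\in C^{2,1}(\overline\Omega)$, positive in $\Omega$, with $\sigma=0$ and $\nabla\sigma=(-\dot t,\dot x)$ on $\Gamma$, such that
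$$\mathcal E[\sigma]-R=O(\sigma^2),\qquad\nabla(\mathcal E[\sigma]-R)=O(\sigma). \tag{A.3}$$
Near a point of $\Gamma$ choose orthonormal coordinates $(p,q)$ in which $\Gamma$ is $q=q_0(p)$, with $q_0(0)=q_0'(0)=0$. Set
$$\sigma=\sum_i\frac{(\lambda_i)_+^3}{48\pi\dot\lambda_i^2}+A_0(p)+qA_1(p).$$
The sum runs over the chords ending at this point, and $\dot\lambda_i\neq0$ is evaluated there.

The prescribed gradient determines $A_1$ and $A_0'+q_0A_1'$. By (4.1), the cubic terms absorb the jump in its second derivative along $\Gamma$. So both functions are $C^2$ and piecewise smooth, and $A_0$ is $C^3$ because $q_0(0)=0$.

The gradient of $\mathcal E[\sigma]-R$ is piecewise smooth. It vanishes on $\Gamma$ by (3.4) and (4.1), as does $\mathcal E[\sigma]-R$ itself. Its jump across $p=0$ is $O(q)$. Its jump across a chord vanishes at the endpoint, where the cubic term cancels the jump of $\nabla R$. This proves (A.3) locally.

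We glue with a partition of unity that uses a single chart near each endpoint. This preserves the boundary data, and hence (A.3).

### A.3 Existence

Exhaust $\Omega$ by smooth uniformly convex domains $\Omega_j\Subset\Omega$, with uniformly concave defining functions $r_j$. Choose smooth, uniformly Lipschitz sources $R_j$ and smooth boundary values, whose ratios to $R$ and $\sigma$ tend uniformly to 1.

We solve each of these problems by the continuity method. Let $V$ be a positive extension of the boundary values plus a large multiple of $r_j$. Then $V$ is elliptic and $\mathcal E[V]\ge R_j$. Deform the source linearly from $\mathcal E[V]$ to $R_j$.

The linearized operator is invertible, since it maps the positive function $U$ to $\frac d{d\lambda}\mathcal E[\lambda U]|_{\lambda=1}\ge3\mathcal E[U]>0$. Convexity of $u$ and the bound $U\le V$ control $U$ from below and in $C^1$.

For second derivatives we use the following case of [20, Theorem 1.1]. Consider a Dirichlet problem
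$$\det{}^{1/2}\big(\nabla^2u-\mathsf A(X,u)\big)=\mathsf B(X,u,\nabla u)$$
with smooth data, where $\mathsf B>0$ is convex in $\nabla u$. Suppose that some $\underline u$ with the same boundary values satisfies $\nabla^2\underline u>\mathsf A(X,u)$ and $\det^{1/2}(\nabla^2\underline u-\mathsf A(X,u))\ge\mathsf B(X,u,\nabla\underline u)$. Then the Hessian of an elliptic solution is bounded in terms of the data, $\underline u$ and $\|u\|_{C^1}$.

For (A.1), take $\underline u$ to be an extension of the boundary values plus $\Lambda(e^{-\Lambda'r_j}-1)$, with first $\Lambda'$ and then $\Lambda$ large. The Evans–Krylov estimates complete the continuity method and give smooth solutions $U_j$.

Comparison with a large multiple of a uniformly concave defining function of $\Omega$ gives $U_j\le C_0\sigma$. To sharpen this, let $h_0=-\nabla^2\sigma(Z,Z)$, with $Z$ computed from $\sigma$. Near $\Gamma$, both $h_0$ and $h_0+\frac32k\sigma_t^2$ are positive. For any function $\Phi$,
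$$\mathcal E[\Phi(\sigma)]=(\Phi'^3-3\Phi\Phi'\Phi'')h_0+\tfrac32k(\Phi'^2-2\Phi\Phi'')\sigma_t^2+3\Phi\Phi'(\Phi'\det\nabla^2\sigma-k\sigma_{tt}).$$
We use two barriers, written with a parameter $e$ and a small constant $\delta$.

- Let $\sigma=\delta e$ and $\Phi_-=\delta e(1-e/2)$, for $0\le e\le2$. The first two brackets equal $1-\frac12e^2(3-e)$ and $1$.
- Let $\sigma=\delta e(1+3e/2)$ and $\Phi_+=\delta e(1+e)^2$, for $0\le e\le e_0$. Choose $e_0$ so that $\Phi_+\ge C_0\sigma$ at $e=e_0$. Both brackets equal $1+e^2(3+e)/(1+3e)$.

In both cases the last term differs from its value at $\Phi=\sigma$ by $O(\delta e^2)$, and the error in (A.3) is $O(\delta^2e^2)$. For small $\delta$ we therefore have $\mathcal E[\Phi_-]\le R\le\mathcal E[\Phi_+]$. The function $\Phi_+$ is elliptic, because $\det\tilde Q$ and $\tilde Q(Z,Z)$ are positive.

Now (A.2) gives $(1-o(1))\Phi_-\le U_j\le(1+o(1))\Phi_+$ near $\Gamma$. Convexity of $u_j$ extends the lower bound inward. By section A.1, a subsequence converges to an elliptic solution of (3.3) with
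$$U=\sigma+O(\sigma^2). \tag{A.4}$$

### A.4 Regularity at the boundary

At a point of $\Gamma$, rescale $p$ by $r$, and rescale $q$, $U$ and $\sigma$ by $r^2$. Up to a rotation, (3.3) keeps its form, with a bounded $k\leq0$ and a uniformly Lipschitz source.

On a fixed disc around the rescaled point $(0,1)$, section A.1 bounds $U$ in $C^{2,\theta}$. There $U-\sigma$ is $O(r^2)$ by (A.4). By (A.3) it solves a uniformly elliptic linear equation whose source has Lipschitz norm $O(r^3)$. So $U-\sigma$ is $O(r^2)$ in the rescaled $C^{2,\theta}$ norm.

Write $U=\sigma+\sigma^2w(p,\sigma)$, and put $\sigma=|\xi|^2$ with $\xi\in\mathbb R^6$. We have shown that $w$, $|\xi|\partial w$ and $|\xi|^2\partial^2w$ are bounded, with the corresponding scaled Hölder bounds.

In $\mathcal E[U]-\mathcal E[\sigma]$, the terms of order $\sigma w$ cancel. The leading terms that remain are $-\sigma^2[3h(\sigma w_{\sigma\sigma}+3w_\sigma)+\sigma_q^2w_{pp}]$, with $h$ computed from $\sigma$. Dividing the equation by $\sigma^2$ gives
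$$\tfrac34h\,\Delta_\xi w+\sigma_q^2w_{pp}+b_1\,\xi\cdot\nabla_\xi w_p+b_2w_p=\mathcal P. \tag{A.5}$$
The coefficients on the left are Lipschitz. The right side is a polynomial in $w$, $\xi\partial w$ and $\xi\xi\partial^2w$ with bounded coefficients, so it is bounded.

Our bounds put $w$ in $W^{2,2}$ across $\xi=0$. Applying $L^q$ theory to (A.5) then shows that $w$ is Lipschitz. Interpolating with the scaled $C^{2,\theta}$ bounds, we find that $\xi\partial w$ and $\xi\xi\partial^2w$ are Hölder continuous and vanish at $\xi=0$. Hence $U\in C^{2,\theta}(\overline\Omega)$, for a smaller $\theta$.

Near a point of $\Gamma$ off the chords, all coefficients are smooth. Then $\mathcal P$ is Hölder, so $w\in C^{2,\theta}$. Equation (A.5) is elliptic near $\xi=0$, so $w$ is smooth. Being $O(6)$-invariant, it is a smooth function of $(p,\sigma)$.

## B Positivity of the metric

The function $U$ has one critical point, where $Q=\tilde Q>0$. Elsewhere $h=\tilde Q(Z,Z)>0$. Also $\ell\ge R>0$. It therefore suffices to show that
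$$P\equiv\omega/\ell$$
is positive on $\overline\Omega$. Note that $b^2=3UP=1-h/\ell$.

### B.1 A differential inequality

Let $\hat Q$ be the cofactor matrix of $Q$. Define
$$W=\hat Q\nabla U,\qquad S=3U\hat Q+Z\otimes Z,\qquad\Delta=\hat Q\cdot\nabla^2,$$
and let $T$ be the Lie derivative of $Q$ along $Z$. The matrix $S$ is $3U$ times the cofactor matrix of $\tilde Q$, so it is positive. We have
$$h\hat Q=W\otimes W+\omega Z\otimes Z,\quad W\cdot\nabla U=h,\quad W\cdot\nabla y=-\omega y,$$
$$\Delta U=kQ_{tt}-2\omega,\quad\Delta\nabla U=-\nabla\omega,\quad\hat Q\cdot T=\dot\omega .$$
Differentiating $h$ twice gives
$$\Delta h=\nabla^2\omega(Z,Z)-2\det T-2W\cdot\nabla\omega+4\omega^2-4k\omega Q_{tt}.$$
Together with the formula for $\nabla h$ in section 3.2, this yields
$$\nabla\ell=3U\nabla\omega+(\omega+kQ_{tt})\nabla U+TZ, \tag{B.1}$$
$$\Delta\ell=S\cdot\nabla^2\omega+4W\cdot\nabla\omega-2\omega^2-k\omega Q_{tt}-2\det T. \tag{B.2}$$

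Put $\gamma_1=W\cdot\nabla\ell/\ell$ and $\gamma_2=3U\ell\,W\cdot\nabla P/h$. Equation (B.1) and the trace of $T$ determine
$$T_{ZZ}=\frac{h\dot\ell}\ell-3U\ell\dot P,\qquad T_{WW}=\ell^2\dot P,\qquad T_{ZW}=h(\gamma_1-\gamma_2-\omega-kQ_{tt}),$$
with $h^2\det T=T_{ZZ}T_{WW}-T_{ZW}^2$.

The same identities give $\nabla^2y(W,W)=-\ell^2P_t-\omega^2y$. Using $\ell=R-\frac12ky^2$ and $\hat Q-PS=W\otimes W/\ell$, we get
$$(\hat Q-PS)\cdot\nabla^2\ell=\frac{\nabla^2R(W,W)}\ell+ky\ell P_t .$$
Now substitute $\omega=\ell P$ in (B.2). The terms in $\dot\ell\dot P$ cancel, and the result is
$$\ell\,\mathcal LP=\frac{\nabla^2R(W,W)}\ell-\frac{6U\ell^3\dot P^2}{h^2}-2\Big(\gamma_1-kQ_{tt}-\frac{\gamma_2}2\Big)^2-\frac32\gamma_2^2, \tag{B.3}$$
where
$$\mathcal L=S\cdot\nabla^2-ky\nabla_t+\frac{4\ell+6kUQ_{tt}}h\,W\cdot\nabla+3kQ_{tt}.$$
This is an identity for smooth $U$ with $R=\mathcal E[U]$. By mollification it holds distributionally for $U\in W^{3,q}_{\rm loc}$ with $q$ large. Since $R$ is concave, $\mathcal LP\le0$ away from the critical point.

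Because $S\in W^{1,q}_{\rm loc}$ and all coefficients are continuous, the inequality also holds in the viscosity sense. The strong minimum principle applies: a nonnegative supersolution that vanishes at a point vanishes nearby.

This principle remains valid on $\Gamma$. On functions of $U$,
$$\mathcal L\,\Pi(U)=3Uh\Pi''+(2\ell+h)\Pi'+3kQ_{tt}(\Pi+3U\Pi'). \tag{B.4}$$
Since $2\ell+h=3h+6U\omega$, the normal part of $\mathcal L$ is $\frac34h\Delta_\zeta$ plus bounded lower-order terms. So $\mathcal L$ is uniformly elliptic in the coordinates $(p,\zeta)$ on $M_3$.

By (B.4), $-\log U-\sqrt U$ is a supersolution near $\Gamma$, and it tends to $+\infty$ there. Adding a small multiple of it and passing to the limit shows that continuous supersolutions extend across $\zeta=0$.

### B.2 The torus

For $k=0$, the operator $\mathcal L$ annihilates constants. If $\min P\le0$, the minimum principle makes $P$ constant. This contradicts $P>0$ at the critical point of $U$.

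### B.3 Higher genus

We first show that $b^2\ge-\frac14$ on $\Omega$ implies $P>0$ on $\overline\Omega$.

Suppose that $P$ is negative somewhere. Let $c>0$ be the maximum over $\overline\Omega$ of
$$\hat c=\frac{-2P}{1+\sqrt{1+8UP}} .$$
Then $-P=\hat c(1-2\hat cU)$, and the bound on $b^2$ gives $\hat cU<\frac18$. With $\Pi=c(1-2cU)$, the function $P+\Pi$ is nonnegative near the maximum point and vanishes there.

Near that point $P<0$, so $h\ge\ell$. The identity $hQ_{tt}=\ddot x^2+\omega y^2$ gives $Q_{tt}\ge Py^2$. Therefore $kQ_{tt}\le|k|y^2|P|\le2c(\ell-R)$. By (B.4),
$$\mathcal L\Pi=-2c^2(2\ell+h)+3kQ_{tt}\,c(1-8cU)\le-6c^2R<0 .$$
So $P+\Pi$ is a strict supersolution, which contradicts the minimum principle. Hence $P\ge0$, and the minimum principle then gives $P>0$.

Since $b^2=0$ on $\Gamma$, we have shown that $\min b^2$ is either zero or less than $-\frac14$.

Next, $\min b^2$ is continuous along a path of admissible data. To see this, transport the solution at one parameter value to the nearby domains by diffeomorphisms that tend to the identity in $C^{2,\theta}$. The transported functions $V$ are elliptic, and $\mathcal E[V]/R\to1$ uniformly. The true solutions satisfy $U/V\to1$ on $\Gamma$, and hence uniformly by (A.2).

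The estimates of section A.1 hold uniformly in the interior and on the rescaled discs of section A.4. Interpolation gives $U-V\to0$ in $C^2$, uniformly over these discs. Since $b^2$ is invariant under the rescaling, its minimum is continuous.

Finally, take zero flux and normalize $k=-\frac12$. If $\Gamma$ is $x=\pm x_+(t)$, the solution is that of [1]:
$$U=\tfrac34\big(x_+(t)^2-x^2\big),\qquad Q={\rm diag}\Big(1,-\frac{2\ddot x_+}{3x_+}\Big)>0 .$$
So $\min b^2=0$ at the start of the path. By continuity it stays zero along the whole path, and $Q>0$ throughout.
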